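\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\res}{\mathit{res}}
\newcommand{\nil}{\mathsf{nil}}

\begin{document}

\title{Regularity of Deterministic Multi-Pushdown and\\ Pointer Automata of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularity problem, which asks whether an automaton with unbounded storage is equivalent to a finite-state one. Stearns solved it in 1967 for deterministic automata with one stack. We prove that it is decidable for every deterministic real-time automaton with stacks, queues or a mutable heap whose runs have bounded tree-width. When the answer is positive, the minimal finite automaton can be computed. In particular, the problem is decidable for deterministic real-time ordered, bounded-phase and scope-bounded multi-pushdown automata. The theorem does not follow from the known connection between tree-width and monadic second-order logic: regularity compares different runs, and already CTL is undecidable for the automata that we consider.
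\end{abstract}

\section*{Introduction}

A concurrent program with recursive procedures is an automaton with several stacks, and two stacks suffice to simulate a Turing machine. Decidable classes have been obtained by restricting the runs. One may bound the number of contexts \cite{QR05}, the number of phases \cite{LMP07} or the scope of the matching relation \cite{LN11}, or one may order the stacks \cite{BCCC96}. For ordered multi-pushdown automata (OMPA), Atig \cite{Ati12} solved the global model-checking problem for linear-time properties, and asked about properties of the whole computation tree.

Properties of single runs are now well understood. Madhusudan and Parlato \cite{MP11} view a run as a graph in which each push is joined to its pop. The usual restrictions bound the tree-width of this graph, and this alone makes every property of finite runs that is expressible in monadic second-order logic (MSO) decidable. Properties of the computation tree have been treated one restriction at a time, by means of games \cite{Set09,CPSW15,MW20}. They cannot all be derived from tree-width, since CTL is undecidable for two-stack automata whose runs have bounded tree-width (Proposition~\ref{prop-ctl}).

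Neither approach answers questions that compare the futures of two configurations. The most basic of these is the \emph{regularity problem}: are there only finitely many different futures? If so, the program can be replaced by a finite-state system, on which any temporal property can be checked. For one stack, the problem is undecidable in the nondeterministic case \cite{BPS61} and decidable in the deterministic case \cite{Ste67,Val75}. We know of no published decision procedure for any of the multi-stack classes above.

In this paper, we show that bounded tree-width suffices:
\begin{quote}
\emph{Regularity is decidable for deterministic real-time automata whose runs have bounded tree-width.}
\end{quote}
We prove this for \emph{pointer automata}, whose storage is an arbitrary mutable heap (Theorem~\ref{thm-main}). Stacks and queues are special cases, and so is Stearns' theorem, including its $\epsilon$-moves. The problem becomes undecidable if either determinism or the bound on tree-width is dropped.

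The proof shows that, if the language is regular, every long run can be shortened without changing its future. A long run of bounded tree-width contains a long \emph{chain} of similar layers, and deleting a middle layer yields another run. The difficulty is that the two runs may later behave differently, and that their joint continuations need not have bounded tree-width. We therefore never look at the continuations beyond the point where they diverge. To reach this point, they must walk through many of the remaining layers. This walk belongs to a new chain, whose layers are crossed by one more \emph{sweep} of the run than the old ones. Many sweeps through many layers would form a grid, so we can argue by downward induction on the number of sweeps. By induction, the new layers can be repeated without changing any future. Repeating them pushes the difference between the two runs further away than the minimal finite automaton can see, which is a contradiction.

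We do not settle the equivalence problem for two deterministic multi-pushdown automata. We also do not cover unbounded silent computations on several stacks, and our procedure is not elementary.

\medskip
\noindent
{\bf Related works:}
The idea of lengthening a piece of storage until a finite automaton can no longer see behind it is due to Stearns \cite{Ste67}, and Valiant \cite{Val75} improved his bound. Both arguments use the fact that a stack segment is consumed once and leaves no trace. This fails for an OMPA, which can copy a segment to other stacks while popping it. It fails more seriously under a mere bound on tree-width, where two stored segments can be compared with each other. For nondeterministic pushdown systems, finiteness up to bisimilarity is decidable \cite{Jan20,GP20}, and equivalence of deterministic pushdown automata is decidable \cite{Sen01}. These results concern one stack.

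Tree-width and split-width bounds for stacks and queues are established in \cite{MP11,CGK12,AGK14}. In \cite{ABSSZ25}, bounded tree-width is used to compute downward closures, which are always regular. Branching-time model checking of multi-pushdown systems is non-elementary even under context bounding \cite{ABKS12}. Our use of idempotents to control connectivity in graphs of bounded width follows Boja\'nczyk and Pilipczuk \cite{BP16}. Pointer automata are a real-time variant of the storage modification machines of Sch\"onhage \cite{Sch80}.

\section{Preliminaries}

\noindent
{\bf Words and languages:}
The \emph{residual} of $L\subseteq\Sigma^*$ by a word $u$ is $u^{-1}L=\{z \mid uz\in L\}$. A language is regular if and only if it has finitely many residuals. If it has $N$ residuals, then any two of them differ on a word of length less than $N$.

\medskip
\noindent
{\bf Graphs:}
Graphs are finite. Their vertices carry unary predicates from a finite signature, and their edges are directed and come in finitely many kinds. Degree, connectivity and tree-width refer to the underlying undirected multigraph. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. The \emph{components} of a set are those of the subgraph that it induces. We need two standard facts. The first is the easy direction of \cite{ST93}.

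\begin{lem}\label{lem-grid}
Suppose that a graph contains pairwise disjoint connected sets $J_1,\dots,J_r$ and pairwise disjoint connected sets $S_1,\dots,S_r$, and that every $J_s$ meets every $S_t$. Then its tree-width is at least $r-1$.
\end{lem}

\begin{proof}
The sets $J_s\cup S_t$ are connected and intersect pairwise. By the Helly property of subtrees, every tree decomposition has a bag that meets all of them. This bag meets all the $J_s$ or all the $S_t$.
\end{proof}

\begin{lem}\label{lem-carve}
Let $G$ have degree at most $4$ and tree-width at most $w$. There is a binary tree whose leaves are the vertices of $G$ such that, for every subtree, at most $4(w+1)$ edges of $G$ leave its set of leaves.
\end{lem}

\begin{proof}
Take a rooted binary tree decomposition of width $w$ and process it bottom-up. At a bag, join the sets built for its children, and then add one by one the vertices for which this bag is the topmost one. Every edge that leaves one of the resulting sets has an endpoint in the current bag.
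\end{proof}

\noindent
{\bf Blocks and types:}
An \emph{interface} is a finite list of edge kinds, each with a direction. A \emph{block} is a graph with two distinguished vertices, a \emph{left port} and a \emph{right port}, for each position of the interface. Ports may coincide. The product $YY'$ of two blocks is their disjoint union, in which each right port of $Y$ is joined to the corresponding left port of $Y'$ by an edge of the prescribed kind and direction. The graph $F[Y]$ is obtained from $FY$ by also joining the right ports of $Y$ to the left ports of $F$. In this situation we call $F$ the \emph{frame}.

The \emph{$k$-type} of a graph or block, possibly with further distinguished vertices, is the set of MSO sentences of quantifier rank at most $k$ that it satisfies. Ports and distinguished vertices are treated as constants. We use the following results \cite{Mak04,CE12}.
\begin{itemize}
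\item For a given signature, interface and list of constants, the number of $k$-types has a computable finite bound.
\item (\emph{Composition.}) The $k$-types of $YY'$ and $F[Y]$ depend only on the $k$-types of the two parts, also when these have distinguished vertices. In particular, the $k$-types of blocks form a finite semigroup.
\item Given $w$ and an MSO sentence, it is decidable whether the sentence holds in some graph of tree-width at most $w$.
\end{itemize}

\section{Pointer automata}

In this section, we define our model and the graphs of its runs. Stacks and queues are treated in Section~\ref{sec-app}.

\begin{defi}[Pointer automata]
A \emph{pointer automaton} $\m{P}$ has a finite set of states, with an initial state and a set of final states, an input alphabet $\Sigma$, a finite set $\Gamma$ of symbols, and finitely many register names and field names. A configuration consists of a state, a finite set of \emph{nodes}, and a content for each register. Each node has a symbol and a content for each field. A content is a node or $\nil$. Initially there is no node and all registers hold $\nil$. For each input letter, $\m{P}$ makes one \emph{step}:
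\begin{enumerate}[(1)]
\item It \emph{selects} either the node held by some register, or a new node with a default symbol and $\nil$ in all fields. The choice is a function of the state, the letter, and the equalities that hold among the registers and $\nil$.
\item As a function of these data and of the symbol of the selected node, it changes the state and that symbol. It also assigns, simultaneously, a content to each register and to each field of the selected node. Each new content is $\nil$, the selected node, the old content of a register, or the old content of a field of the selected node.
\end{enumerate}
Thus every word has exactly one run. The language $L(\m{P})$ consists of the words whose run ends in a final state.
\end{defi}

We identify a run with the following graph. Its vertices are the steps, each labelled by the data on which it depends. A \emph{time edge} leads from each step to the next one. An \emph{access edge} leads from each step to the next step that selects the same node, if there is one. This graph is connected and has degree at most $4$.

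By the nodes, symbols, fields and registers \emph{of a run} we mean those of its last configuration. We identify each node with the last step that selects it. If $\rho$ is the run on $u$, then $\rho z$ denotes the run on $uz$, and $\res(\rho)=u^{-1}L(\m{P})$.

\begin{lem}\label{lem-mso}
One can compute an MSO sentence that defines the runs of $\m{P}$. One can also compute MSO formulas that express, in a run, that $x$ is a node with a given symbol, that a given register holds $x$, and that a given field of $x$ holds $y$.
\end{lem}

\begin{proof}
We first require that the time edges form a path through all vertices, that access edges go forward, and that at most one access edge enters and at most one leaves each vertex. Two steps are then taken to select the same node if they are linked by a path of access edges.

Consider the content, after some step, of a register or of a field of the selected node. The label of the step says that this content is $\nil$, or the selected node, or a copy of a content at the time predecessor or at the access predecessor. Following the copies backwards is a reachability condition. Hence all contents are MSO-definable.

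By induction on the number of steps, the graph is a run if and only if the following holds at each step. Its label agrees with the state, equalities and symbol produced by the earlier steps. Moreover, it has no access predecessor if it selects a new node, and otherwise its access predecessor selects the node held by the prescribed register.
\end{proof}

\begin{rem}\label{rem-pad}
An automaton may also be allowed up to $b$ steps per letter, for a constant $b$. Replace each letter $a$ by $a\tau^{b-1}$, where $\tau$ is a new letter, and reject all words that are not of this form. Idle steps select a new node and discard it. This transformation preserves regularity, non-regularity and bounded tree-width.
\end{rem}

\section{Chains in graphs of bounded tree-width}

In this section, we show that many disjoint connected sets in a graph of bounded tree-width can be lined up along a chain of similar, locally connected layers. From now on we fix $w$ and put $d=4(w+1)$.

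\begin{defi}[Chains]
A \emph{chain of length $m$ and rank $k$} in a graph $G$ is a presentation $G=F[Y_1\cdots Y_m]$, with an interface of size at most $d$, such that:
\begin{enumerate}[(C1)]
\item the \emph{layers} $Y_1,\dots,Y_m$ have the same $k$-type, and this type is idempotent;
\item for $1<i<m$, the layer $Y_i$ lies in one component of $Y_{i-1}\cup Y_i\cup Y_{i+1}$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem-chain}
From a signature and numbers $w,k,f$ and $m\geq 2$, one can compute $M$ with the following property. Let $G$ be a connected graph of degree at most $4$ and tree-width at most $w$. Let $E$ be a set of at most $f$ vertices, and let $\m{S}$ be a family of at least $M$ pairwise disjoint connected sets. Then $G$ has a chain of length $m$ and rank $k$ whose frame includes $E$, and each of whose layers includes a member of $\m{S}$.
\end{lem}

\begin{proof}
We construct a sequence $X_0\subset X_1\subset\dots\subset X_\ell$ of sets of vertices and thin it out several times, renumbering it each time. At every stage, $\ell$ is bounded from below by a computable function of $M$ that tends to infinity. The sets $X_j\setminus X_{j-1}$ are called \emph{slices}, and $\partial_j$ denotes the set of edges with exactly one endpoint in $X_j$.

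\medskip
\noindent
{\bf Separating the members of $\m{S}$.}
Choose one vertex in each member of $\m{S}$. Walk down the tree of Lemma~\ref{lem-carve}, always moving to a child that has at least half of the remaining chosen vertices. This gives a sequence with $\ell\geq\log_2 M$ and $|\partial_j|\leq d$, in which every slice contains a chosen vertex. Let $S_j$ be a member whose chosen vertex is in slice $j$.

A connected set with vertices inside and outside $X_j$ contains an edge of $\partial_j$, so at most $d$ members of $\m{S}$ have this property. Discard the at most $2d$ sets $S_j$ that are not included in $X_\ell\setminus X_0$. To each remaining $S_j$ associate the interval from the first to the last slice that it meets. Every index lies in at most $2d+1$ of these intervals. Hence at least $(\ell-2d)/(2d+1)$ of them are pairwise disjoint. After thinning out, every slice therefore includes a member of $\m{S}$. Passing to a stretch of consecutive slices, we may also assume that no slice meets $E$.

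\medskip
\noindent
{\bf Making edges and paths short.}
Enumerate each $\partial_j$. Colour a pair $i<j$ by $|\partial_i\cap\partial_j|$. Colour a triple $i<j<l$ by the set of pairs of positions in $\partial_j$ whose two edges lie within one component of $X_l\setminus X_i$. By Ramsey's theorem, we may assume that both colourings are constant. Put $Z=X_\ell\setminus X_0$.

For $i<j<l$, the set $\partial_i\cap\partial_l$ is included in $\partial_i\cap\partial_j$ and in $\partial_j\cap\partial_l$. The three sets have the same size, so they are equal. Thus an edge that belongs to two of the sets $\partial_j$ belongs to all of them, and has no endpoint in $Z$. Comparing also the triples $(0,j,\ell)$ and $(j-1,j,j+1)$, we obtain:
\begin{enumerate}[(a)]
\item an edge with an endpoint in $Z$ belongs to at most one $\partial_j$;
\item for $0<j<\ell$, two edges of $\partial_j$ that lie within one component of $Z$ lie within one component of $X_{j+1}\setminus X_{j-1}$.
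\end{enumerate}

\noindent
{\bf Keeping one component.}
Since $G$ is connected, every component of $Z$ is incident with an edge of $\partial_0\cup\partial_\ell$. So there are at most $2d$ components, and one of them, say $C$, includes members of $\m{S}$ in at least $\ell/2d$ slices. Let $C_j$ be the part of $C$ in slice $j$. By (a), the indices with $C_j\neq\emptyset$ form an interval $[j_1,j_2]$, and consecutive sets $C_j$ are joined by an edge. For $j_1<j<j_2$, all neighbours of $C_j$ lie in $C_{j-1}\cup C_j\cup C_{j+1}$.

We claim that, for these $j$, the set $C_j$ lies in one component of $C_{j-1}\cup C_j\cup C_{j+1}$. Every vertex of $C_j$ is linked inside $C_j$ to an edge of $C$ in $\partial_{j-1}$ or in $\partial_j$. By (b), the edges of $C$ in $\partial_{j-1}$ are linked to each other inside $C_{j-1}\cup C_j$, and those in $\partial_j$ are linked inside $C_j\cup C_{j+1}$. Finally, a path in $C$ from $C_{j-1}$ to $C_{j+1}$ has a subpath in $C_j$ that links an edge of the first group to an edge of the second. This proves the claim.

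\medskip
\noindent
{\bf Making the types equal.}
Keep a set of indices in $[j_1,j_2-1]$ such that, for any two of them $i<j$, the set $C_{i+1}\cup\dots\cup C_j$ includes a member of $\m{S}$. The edges of $C$ in $\partial_i$ and in $\partial_j$ give this set a left and a right interface and the corresponding ports. Colour $(i,j)$ by the two interfaces and the resulting $k$-type. Ramsey's theorem yields indices $i_0<\dots<i_m$ on which the colour is constant. Let $Y_t=C_{i_{t-1}+1}\cup\dots\cup C_{i_t}$, and let $F$ be the rest of $G$. Then $G=F[Y_1\cdots Y_m]$ and $E\subseteq F$. Condition (C1) holds because the colour is constant, and (C2) follows from the claim.
\end{proof}

\section{The regularity problem is decidable}

We now prove our main result.

\begin{thm}\label{thm-main}
Let $\m{P}$ be a pointer automaton whose runs have tree-width at most $w$.
\begin{enumerate}[(1)]
\item From $\m{P}$ and $w$ one can compute a number $M$ such that, if $L(\m{P})$ is regular, then each of its residuals is the residual by a word of length less than $M$.
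\item It is decidable whether $L(\m{P})$ is regular. If it is, then its minimal automaton can be computed.
\end{enumerate}
\end{thm}

The proof has two ingredients. We define what it means for the difference between two runs to lie behind a \emph{shield}, and we show that inserting a block in the middle of a chain creates a shield (Lemma~\ref{lem-shield}). Then we show that, if the language is regular, a difference behind a thick shield does not affect the residual (Lemma~\ref{lem-hide}).

\subsection{Shields}

A \emph{pair} $(\rho,\rho')$ consists of two runs such that every step of $\rho$ is also a step of $\rho'$, with the same label. The steps need not occur in the same order. A step of $\rho$ is \emph{exceptional} if its incident edges are not the same in the two runs. A node of $\rho$ is \emph{shared} if it is also a node of $\rho'$, with the same symbol and the same field contents. A \emph{route} is a sequence $x_1,\dots,x_l$ of nodes of $\rho$ such that, in $\rho$, some register holds $x_1$, some field of $x_i$ holds $x_{i+1}$ for each $i<l$, and $x_l$ is not shared.

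\begin{defi}[Shields]
An \emph{$r$-shield} for a pair $(\rho,\rho')$ consists of sets $J_1,\dots,J_r$ of steps of $\rho'$ and sets $U_1,U_2$ of steps of $\rho$ such that:
\begin{enumerate}[(S1)]
\item the two runs have the same last step and the same register contents, there are at most $2d$ exceptional steps, and none of these is in $U_1\cup U_2$;
\item the sets $J_s$ are pairwise disjoint, each $J_s$ is connected in $\rho'$, and its intersection with $\rho$ is connected in $\rho$;
\item every component of $U_1$ and every component of $U_2$ meets every $J_s$;
\item every route meets all components of $U_1$, or meets all components of $U_2$.
\end{enumerate}
The shield has \emph{thickness $K$} if each of $U_1$ and $U_2$ has at least $K$ components.
\end{defi}

The sets $J_s$ are the sweeps of the introduction. There are two sets $U_1,U_2$ because the middle of a chain can be approached from either end. By (S1), the two runs end in the same state, and the components of $U_i$ are the same in both runs.

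Fix a rank $k_0$ that is at least the rank of the formulas of Lemma~\ref{lem-mso} and of the formulas saying that a register or field holds $\nil$, that $x$ is the last step, and that at most $w+2$ given sets are disjoint and connected.

\begin{lem}\label{lem-shield}
Let $r\leq w+2$, $K\geq 1$ and $a=4K$. Let $F,P,Y_1,\dots,Y_{2a}$ be blocks with a common interface of size at most $d$ and with additional predicates $J_1,\dots,J_r$. Put $A=Y_1\cdots Y_a$ and $B=Y_{a+1}\cdots Y_{2a}$. Assume that:
\begin{enumerate}[(i)]
\item $P$ and all the $Y_i$ have the same idempotent $k_0$-type;
\item one of $F[AB]$ and $F[APB]$ is a run whose last step is in $F$, and in which the sets $J_s$ are pairwise disjoint and connected;
\item every $Y_i$ meets every $J_s$;
\item for $i\notin\{1,a,a+1,2a\}$, the block $Y_i$ lies in one component of $Y_{i-1}Y_iY_{i+1}$.
\end{enumerate}
Then $(F[AB],F[APB])$ is a pair of runs, and it has an $r$-shield of thickness $K$.
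\end{lem}

\begin{proof}
Let $e$ be the common type, and put $\rho=F[AB]$, $\rho'=F[APB]$ and $W=Y_aY_{a+1}$. The blocks $W$ and $Y_aPY_{a+1}$ both have type $e$. By composition,
\begin{equation}\label{eq-same}
\text{$\rho$ and $\rho'$ satisfy the same formulas of rank $k_0$ with parameters outside $W$.}
\end{equation}
Hence both are runs, they have the same last step, and (S2) holds. Only the right ports of $Y_a$ and the left ports of $Y_{a+1}$ can be exceptional.

Next we show that pointers cannot jump into the interior of the chain.

\medskip
\noindent
{\bf Claim.} \emph{Let $1<j<2a$ and let $y\in Y_j$ be a node of $\rho$. Then no register of $\rho$ holds $y$, and every node with a field that holds $y$ lies in $Y_{j-1}\cup Y_j\cup Y_{j+1}$.}

\medskip
\noindent
Let $t$ be the type of $Y_j$ with $y$ distinguished. Then $Y_{j-1}Y_jY_{j+1}$, with $y$ distinguished, has type $ete$. Replace this block by $Y_{j-1}Y_jY_jY_{j+1}$. The result is again a run. Distinguishing either of the two copies of $y$ gives the new block the type $etee=eete=ete$. So a register that holds $y$ in $\rho$, or a field outside the three layers that holds $y$, would hold both copies of $y$ in the new run. This is impossible, and the claim follows.

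\medskip
By the claim, no register holds a node of $W$, and neither does any field of a node outside $Y_{a-1}\cup\dots\cup Y_{a+2}$. By \eqref{eq-same}, the registers of the two runs therefore agree, and all nodes of $\rho$ outside these four layers are shared.

Thus a route ends in $Y_{a-1}\cup\dots\cup Y_{a+2}$. By the claim, it starts outside $Y_2\cup\dots\cup Y_{2a-1}$. Follow it backwards. Again by the claim, it moves by at most one layer at a time until it reaches $Y_1$ or $Y_{2a}$. So it meets each of $Y_2,\dots,Y_{a-1}$, or it meets each of $Y_{a+2},\dots,Y_{2a-1}$.

For $i$ as in (iv), let $S_i$ be the component of $Y_{i-1}\cup Y_i\cup Y_{i+1}$ that includes $Y_i$. Define
\[
U_1=S_2\cup S_6\cup\dots\cup S_{a-2},\qquad U_2=S_{a+3}\cup S_{a+7}\cup\dots\cup S_{2a-1}.
\]
In each union, consecutive sets are separated by a whole layer, so the $K$ listed sets are its components. They avoid $W$, which completes (S1). Condition (S3) follows from (iii), and (S4) follows from the previous paragraph.
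\end{proof}

\subsection{Thick shields preserve residuals}

The numbers $K_r$ in the next lemma do not depend on the number of residuals, although this number is used in the proof.

\begin{lem}\label{lem-hide}
From $\m{P}$ and $w$ one can compute numbers $K_0,\dots,K_{w+2}\geq 1$ with the following property. If $L(\m{P})$ is regular and a pair $(\rho,\rho')$ has an $r$-shield of thickness $K_r$, then $\res(\rho)=\res(\rho')$.
\end{lem}

\begin{proof}
We proceed by downward induction on $r$.

\medskip
\noindent
{\bf Basis.} $r=w+2$. Put $K_r=w+2$. By (S2), (S3) and Lemma~\ref{lem-grid}, such a shield would force $\rho$ to have tree-width at least $w+1$. So there is none.

\medskip
\noindent
{\bf Step.} $r<w+2$. We first define $K_r$. A pair can be represented by a single graph, its \emph{joint graph}. This graph has the vertices of the second run, a predicate for the steps of the first run, and separate edge kinds for the two runs. Add predicates $J_1,\dots,J_{r+1},U_1,U_2,R_1,R_2$. By Lemma~\ref{lem-mso}, there is an MSO sentence $\Psi$ that says:
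\begin{itemize}
\item the graph is the joint graph of a pair of runs;
\item $J_{r+1}$ is a final segment of both runs, with the same time edges in both;
\item the sets $J_1,\dots,J_r,U_1,U_2$ form an $r$-shield for the pair of prefixes obtained by removing $J_{r+1}$;
\item for $i=1,2$, the set $R_i\subseteq U_i$ has exactly one step in each component of $U_i$.
\end{itemize}
Note that $\Psi$ does not mention the thickness. Let $k$ be the maximum of $k_0$ and the rank of $\Psi$, and put $a=4K_{r+1}$. Apply Lemma~\ref{lem-chain} to the signature of runs extended by the above predicates, with length $2a$, rank $k$ and $f=2d+1$. Let $K_r$ be the resulting number plus one.

Suppose that $L(\m{P})$ has $N$ residuals, and that some pair with an $r$-shield of thickness $K_r$ has two different residuals. Call $U_i$ \emph{deep} if it has at least $N$ components. Choose such a pair $(\rho,\rho')$ and such a shield so that as many as possible of $U_1,U_2$ are deep. We will construct a counterexample in which one more of them is deep.

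\medskip
\noindent
{\bf Following the two runs until they diverge.}
Let $z$ be a word of length less than $N$ on which $\res(\rho)$ and $\res(\rho')$ differ, and continue both runs on $z$. They start with the same state and registers. As long as they select only shared nodes and nodes created during the continuation, they make identical steps. Since only one of them accepts, some step selects a node $x$ of $\rho$ that is not shared. Let $z_1$ be the prefix of $z$ read before the first such step. Then
\begin{equation}\label{eq-diff}
\res(\rho z_1)\neq\res(\rho' z_1).
\end{equation}

A step obtains contents only from the registers and from the fields of the selected node. Hence there is a route $x_1,\dots,x_l=x$ of distinct nodes such that $x_1,\dots,x_{l-1}$ are selected while $z_1$ is read. Each step selects one node, so $l\leq|z_1|+1<N$. By (S4) and symmetry, we may assume that this route meets all components of $U_1$. In particular, $U_1$ is not deep.

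At least $K_r-1$ components $S$ of $U_1$ contain a node that is selected while $z_1$ is read. For each of them, choose such a node, and let $S^+$ consist of $S$ and the first new step that selects this node. An access edge joins this step to $S$. So the sets $S^+$ are connected in $\rho z_1$, and they are pairwise disjoint. Let $J_{r+1}$ be the set of all new steps. Every $S^+$ meets each of $J_1,\dots,J_{r+1}$.

The runs $\rho z_1$ and $\rho'z_1$ form a pair, and the continuation has created no exceptional step. Let $R_i$ contain one step from each component of $U_i$. With these predicates, the joint graph $H$ of $(\rho z_1,\rho' z_1)$ satisfies $\Psi$.

\medskip
\noindent
{\bf Repeating a layer in both runs.}
Apply Lemma~\ref{lem-chain} to $\rho z_1$, with all the predicates, and to the family of the sets $S^+$. Let $E$ consist of the exceptional steps and the last step. We obtain a chain
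\[
\rho z_1=F[AB],\qquad A=Y_1\cdots Y_a,\qquad B=Y_{a+1}\cdots Y_{2a},
\]
in which every layer includes some $S^+$. No step of a layer is exceptional. Hence also $\rho'z_1=F'[AB]$, with the same layers and another frame $F'$ that contains the last step.

Let $P$ be the product of $N$ copies of $Y_1$, and put
\[
\sigma=F[APB],\qquad \sigma'=F'[APB].
\]
Lemma~\ref{lem-shield} applies to both frames, with the $r+1$ sets $J_1,\dots,J_{r+1}$. It shows that $\sigma$ and $\sigma'$ are runs, and that each of the pairs $(\rho z_1,\sigma)$ and $(\rho'z_1,\sigma')$ has an $(r+1)$-shield of thickness $K_{r+1}$. By the induction hypothesis, $\res(\sigma)=\res(\rho z_1)$ and $\res(\sigma')=\res(\rho'z_1)$. Together with \eqref{eq-diff}, this gives
\begin{equation}\label{eq-diff2}
\res(\sigma)\neq\res(\sigma').
\end{equation}

\noindent
{\bf Removing the continuation.}
The graph $H$ consists of a frame and the block $AB$, where every edge of the block and of its interface occurs once for each run, and every vertex of the block belongs to both runs. The $k$-type of this doubled block is determined by the $k$-type of $AB$. Since $APB$ has the same $k$-type as $AB$, the joint graph of $(\sigma,\sigma')$ also satisfies $\Psi$.

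Therefore $\sigma=\pi z'$ and $\sigma'=\pi'z'$ for one and the same word $z'$, and $J_1,\dots,J_r,U_1,U_2$ form an $r$-shield for $(\pi,\pi')$. By \eqref{eq-diff2}, we have $\res(\pi)\neq\res(\pi')$.

The number of components of $U_i$ in this shield is $|R_i|$. Inserting $P$ has only added elements to $R_1$ and $R_2$. So the shield has thickness $K_r$, and $U_2$ is deep if it was deep before. The layer $Y_1$ includes a whole component of the old set $U_1$, and hence contains an element of $R_1$. So now $|R_1|\geq N$, and $U_1$ is deep. This contradicts the choice of $(\rho,\rho')$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) Put $a=4K_0$. Let $M$ be given by Lemma~\ref{lem-chain} for the signature of runs, with length $2a+1$, rank $k_0$ and $f=1$. Suppose that $L(\m{P})$ is regular, and let $\rho'$ be a run with at least $M$ steps. Apply Lemma~\ref{lem-chain} to the family of all singletons, with $E$ consisting of the last step. We obtain $\rho'=F[APB]$, where $P$ is the middle layer and each of $A$ and $B$ has $a$ layers. By Lemma~\ref{lem-shield}, the graph $\rho=F[AB]$ is a run, and $(\rho,\rho')$ has a $0$-shield of thickness $K_0$. By Lemma~\ref{lem-hide}, $\res(\rho)=\res(\rho')$, and $\rho$ is shorter than $\rho'$. So a shortest word with a given residual has length less than $M$.

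(2) By (1), $L(\m{P})$ is regular if and only if it is accepted by a deterministic finite automaton with at most $(|\Sigma|+1)^M$ states. We try all such automata $\m{A}$, in order of size. The empty word is checked directly. By Lemma~\ref{lem-mso}, an MSO sentence defines the runs of $\m{P}$ on the non-empty words on which $\m{P}$ and $\m{A}$ disagree. All runs have tree-width at most $w$, so we can decide whether this sentence has a model.
\end{proof}

\begin{rem}
The bound $w$ need not be part of the input, provided that it exists. The forbidden minors for tree-width at most $w$ are computable \cite{Lag98}, so having tree-width greater than $w$ is effectively MSO-definable. A shortest run with this property has tree-width $w+1$. Hence we can decide whether a given $w$ is a bound, and try $w=0,1,2,\dots$ in turn.
\end{rem}

\section{Application to multi-pushdown automata}\label{sec-app}

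\subsection{Stacks and queues}

Consider a deterministic automaton with finitely many stacks and queues. It is \emph{real-time} if it performs a bounded number of pushes, pops and emptiness tests per input letter. The \emph{behaviour graph} of a run has one vertex per operation, edges between consecutive operations, and an edge from each push to the matching pop \cite{MP11}.

\begin{thm}\label{thm-stacks}
Regularity is decidable for deterministic real-time automata with stacks and queues whose behaviour graphs have bounded tree-width.
\end{thm}

\begin{proof}
By Remark~\ref{rem-pad}, it suffices to implement each operation by a bounded number of steps of a pointer automaton, in such a way that the tree-width stays bounded.

A stack is a linked list whose first node is held by a register. A push selects a new node, a pop selects the first node, and an emptiness test compares the register with $\nil$. The access edges are exactly the edges from pushes to pops.

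A queue is a linked list that ends in a spare node, with registers for its two ends. A push takes two steps. It first creates a new spare node, and then writes the symbol and a link into the old one. A pop selects the first node, and the queue is empty when the two registers agree. Apart from splitting pushes in two, this adds to the behaviour graph only an edge between consecutive pushes on the same queue. Here the creation of the first spare node counts as a push. To cover these edges in a tree decomposition, add to each bag, for each of its vertices and each queue, the last earlier push on that queue. This multiplies the size of the bags by a constant.
\end{proof}

Tree-width is bounded for ordered and for bounded-phase runs \cite{MP11}, for scope-bounded runs \cite{CGK12}, and for behaviours of bounded split-width with stacks and queues \cite{AGK14}. An unfinished ordered or bounded-phase run is covered as well, since it can be completed by emptying the stacks one after the other. We obtain:

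\begin{cor}\label{cor-ompa}
Regularity is decidable for deterministic real-time OMPA with any number of stacks. It is also decidable for deterministic real-time automata all of whose runs are bounded-context, bounded-phase, scope-bounded or of bounded split-width.
\end{cor}

For deterministic transition systems, bisimilarity is the same as trace equivalence. So we can decide whether such a system is bisimilar to a finite one, and compute that finite system. A nondeterministic OMPA becomes deterministic and real-time when each transition is labelled by its own name, as is done for model checking in \cite{Ati12}. Corollary~\ref{cor-ompa} then decides whether its tree of runs is a regular tree.

\begin{rem}
Theorem~\ref{thm-main} also contains the decidability result of \cite{Ste67}. After adding an end marker, one may assume that the $\epsilon$-moves of a deterministic pushdown automaton only pop. A pointer automaton keeps a table that gives, for each state, the state and the stack node at which the silent pops from that state stop. Each pushed node stores the table of the stack beneath it. A letter then costs a bounded number of steps. The access edges are among the push--pop edges of the original run, so they do not cross, and the tree-width is at most $2$.
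\end{rem}

\subsection{Limits}

For nondeterministic automata, regularity is undecidable with one stack \cite{BPS61}. Without a bound on tree-width, it is undecidable for deterministic real-time automata with two stacks. Indeed, such an automaton can simulate one move of a Turing machine per input letter and, once the machine halts, go on to accept $\{a^nb^n\mid n\geq 1\}$. Its language is regular if and only if the machine does not halt.

The next observation shows that Theorem~\ref{thm-main} holds in a setting where the computation tree has no decidable MSO theory to appeal to.

\begin{prop}\label{prop-ctl}
There is a constant $w$ such that CTL model checking is undecidable for deterministic real-time two-stack automata whose behaviour graphs have tree-width at most $w$.
\end{prop}

\begin{proof}
Let $g,h\colon I^*\to\{0,1\}^*$ be an instance of Post's correspondence problem, with $I$ disjoint from $\{0,1\}$. The automaton reads a word of $\{i\,g(i)\mid i\in I\}^+$ and pushes it on the first stack. After a separator, it reads a word of $\{i\,h(i)\mid i\in I\}^+$ and pushes it on the second stack. The next letter chooses one of the alphabets $D=I$ and $D=\{0,1\}$. While reading a dummy letter, the automaton then empties both stacks, ignores the symbols outside $D$, and enters a state $\mathit{ok}_D$ if the remaining symbols agree.

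A behaviour graph consists of three consecutive paths, the third of which is joined to each of the other two by an order-reversing matching. Scanning the three paths in parallel gives a path decomposition of constant width. The formula $\mathsf{EF}(\mathsf{EF}\,\mathit{ok}_I\wedge\mathsf{EF}\,\mathit{ok}_{\{0,1\}})$ holds initially if and only if the instance has a solution.
\end{proof}

\section{Conclusion}

A bound on the tree-width of runs is enough to decide whether a deterministic real-time program with stacks, queues or a heap is equivalent to a finite-state system, and to construct that system. This extends the tree-width approach of \cite{MP11} to a property that compares different runs, and it applies uniformly to the ordered, bounded-phase and scope-bounded restrictions.

Three questions are left open here. The first is whether unbounded silent computations can be allowed. The proof of Lemma~\ref{lem-hide} uses real time to bound the length of a route by the length of a distinguishing word, and a silent comparison of two stacks escapes this bound. The second is whether the problem has elementary complexity. The third is whether two deterministic automata of bounded tree-width can be tested for equivalence, which would extend the theorem of S\'enizergues \cite{Sen01}.

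\end{document}
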